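\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}{Definition}[section]
\newtheorem{prob}{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tO}{\tilde O}
\newcommand{\eps}{\epsilon}

\title{On the Complexity of Sampling and Counting Vertices\\ Without Rapid Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A crawler is given one vertex of an unknown graph, and pays one query to download the neighbor list of any vertex it has heard of. The standard guarantees for drawing a uniform vertex, or estimating the order $n$, require the random walk on the graph to mix rapidly. Chierichetti and Haddadan proved that the walk is an optimal sampler in terms of its mixing time $\tmix$ and the average degree $d$, and asked which structural properties allow one to do better.

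Our main result is that it suffices for \emph{some} symmetric Markov chain on the graph to mix rapidly, even if the crawler does not know which. If $t^*$ is the relaxation time of the fastest such chain, then $\tO(\sqrt{nt^*})$ queries suffice both to draw a near-uniform vertex and to estimate $n$, whatever the degrees and the mixing time. The average of a bounded function takes $\tO(\sqrt{nt^*}/\eps)$ queries, and the average degree takes $\tO((nt^*)^{2/3})$. All four bounds are optimal up to logarithmic factors. In particular, every vertex expander can be sampled and counted with $\tO(\sqrt n)$ queries, although the random walk may need $\Omega(n)$. A sampler that is told $n$ needs no promise about the graph.

We also determine the complexity of estimating the order in the original parameters, which the same authors left open. It is $\min\{n,\ \tmix d+\tmix\sqrt{n/(\tmix+d)}\}$, up to logarithmic factors.
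\end{abstract}

\section{Introduction}

An outside observer of a social network usually has no list of its users. She has the address of one profile, and each profile she downloads gives her the addresses of its friends. Downloads are rationed, so she would like to draw a uniform user, compute an average rating, or count the users while seeing only a small part of the network.

\smallskip

The standard tool is the random walk. With a correction for its bias towards large degrees, it produces a near-uniform vertex after $\tO(\tmix d)$ downloads, where $\tmix$ is its mixing time and $d$ is the average degree \cite{CDKLS}. Chierichetti and Haddadan \cite{CH} proved a matching lower bound against all algorithms. They closed with two questions. One asks for the optimal bounds for estimating the order and the average degree. The other asks which structural properties of a network an algorithm could use to lower the cost of these problems. We address both, and our main result concerns the second.

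\smallskip

The mixing time has an awkward feature as a measure of connectivity: adding edges can ruin it. Take a bounded-degree expander, split its vertices into a few communities, and add many edges inside each. Every route of the expander is still there, but the walk now rarely leaves its community. For an extreme case, join two cliques by a perfect matching. The simple, Metropolis and maximum-degree walks all download $\Omega(n)$ vertices before they are likely to change sides.

\smallskip

Someone who knew the graph could repair the walk by reweighting the edges. The best reweighting with uniform stationary distribution is the \emph{fastest mixing Markov chain} of Boyd, Diaconis and Xiao \cite{BDX}. Its relaxation time $t^*$ never increases when edges are added. It is polylogarithmic exactly when the vertex expansion is at least inverse polylogarithmic \cite{Roch,OZ}. However, the weights solve a global semidefinite program, and to a crawler the useful edges of a vertex may look just like the useless ones.

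\smallskip

We show that a crawler can benefit from this chain without finding it. The mere existence of the chain makes it possible to draw $k$ independent near-uniform vertices with $\tO(\sqrt{nkt^*})$ downloads, and to estimate $n$ with $\tO(\sqrt{nt^*})$. We obtain tight bounds in terms of $t^*$ for all four problems studied in \cite{CH}. On graphs whose vertex expansion is at least a small constant, sampling and counting have complexity $\tilde\Theta(\sqrt n)$, and estimating the average degree has complexity $\tilde\Theta(n^{2/3})$. To our knowledge, no sublinear bound was known for any of these problems on this class.

\smallskip

The algorithm downloads a random fraction $p$ of the vertices it hears of, and contracts the connected components that they induce. It then discards every edge that can be bypassed through one of these components. We prove that the resulting graph has $\tO(1/p)$ edges per vertex everywhere, and that a continuous-time walk on it relaxes at least half as fast as the fastest chain on the original graph. Unlike a plain random walk, the algorithm stores what it downloads.

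\section{Preliminaries}

Let $G=(V,E)$ be a connected simple graph with $n\ge2$ vertices, $m$ edges and average degree $d=2m/n$. Its degeneracy $\kappa$ is the largest minimum degree of a subgraph. Thus $G$ has an orientation with out-degrees at most $\kappa$.

A vertex is \emph{known} if it is the seed or a neighbor of a queried vertex. A \emph{query} to a known vertex returns the names of all its neighbors. Only known vertices can be queried or output. Answers are stored and repeated queries are free, so no algorithm makes more than $n$ queries.

Names are distinct integers in $\{1,\dots,N\}$. The algorithm knows $N$, which we may assume exceeds a large constant. The notation $\tO,\tilde\Omega,\tilde\Theta$ hides powers of $\log N$, and our lower bounds hold with $N=n^{O(1)}$. ``With high probability'' means with probability $1-O(1/N)$. All query bounds are on the expected number of queries from a worst-case seed. The letter $C$ denotes sufficiently large constants.

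We write $\tmix$ and $\trel$ for the mixing and relaxation times of the lazy simple random walk. They satisfy $\trel=O(\tmix)$ and $\tmix=O(\trel\log n)$ \cite{LP}. The parameter $t^*$ is the smallest inverse spectral gap of a symmetric stochastic matrix supported on $E$ and the diagonal. Equivalently, it is the least number for which there are weights $w_e\ge0$ with
\begin{equation}\label{eq:tstar}
\sum_{e\ni v}w_e\le1\quad\forall v\in V,\qquad
\min_{c}\sum_{v\in V}(f(v)-c)^2\le t^*\sum_{uv\in E}w_{uv}(f(u)-f(v))^2\quad\forall f\in\mathbb R^V.
\end{equation}
The vertex expansion is $\psi=\min_{0<|S|\le n/2}|\partial S|/|S|$, where $\partial S$ consists of the vertices outside $S$ with a neighbor in $S$. Roch \cite{Roch} and Olesker-Taylor and Zanetti \cite{OZ} proved, respectively, the two inequalities
\begin{equation}\label{eq:cheeger}
\Omega(\psi^{-1})\le t^*\le O(\psi^{-2}\log n);
\end{equation}
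see \cite{KLT} for a refinement. On regular graphs $t^*\le\trel$, and the ratio can be of order $n$. In general the two are incomparable, since a star has $\tmix=O(1)$ and $t^*=\Theta(n)$.

\smallskip

\textbf{Our Contribution.} Table~\ref{table} lists the bounds. We now compare them with earlier work.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
& In terms of $t^*$ (this paper) & In terms of $t=\tmix$ and $d$\\
\hline
Uniform Sample & $\min\{\sqrt{nt^*},\ \kappa t^*\}$ & $td$\quad\cite{CDKLS,CH}\\
\hline
Average of a Function & $\min\{\sqrt{nt^*}/\eps,\ \kappa t^*/\eps^2\}$ & $td/\eps^2$\quad\cite{CH}\\
\hline
Number of Vertices & $\sqrt{nt^*}/\eps$ & $td+t\sqrt{n/(t+d)}$\quad(Theorem~\ref{thm:mix})\\
\hline
Average Degree & $(nt^*)^{2/3}$ & $td$\quad(\cite{BOP,CH}, Theorem~\ref{thm:mix})\\
\hline
\end{tabular}
\caption{\label{table}Query complexity up to logarithmic factors. Every entry is capped at $n$, and entries without $\eps$ are for constant accuracy. The lower bounds of \cite{CH} are stated for $d=\omega(\log n)$ and $t=o(n/d^2)$.}
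\end{table}

\noindent\textbf{Downloads needed to sample and to average.} The bounds of \cite{CDKLS,CH} are at least $n$ on some vertex expanders. Two earlier works are close to ours in aim. Zhou et al.\ \cite{Zhou} speed up a walk by deleting and replacing edges as it moves. Ben-Eliezer et al.\ \cite{BEOF} exploit a core--periphery structure to draw many samples, and bound the cost by parameters of the decomposition they find. Both report gains on real networks, but neither gives a guarantee for all vertex expanders.

\medskip
\noindent\textbf{Downloads needed to count the vertices.} The estimator of Katzir et al.\ \cite{Katzir} uses $\tO(\tmix(\sqrt n+d))$ queries. Ben-Hamou, Oliveira and Peres \cite{BOP} improved this to $\tO(\trel^{5/6}\sqrt n+\tmix d)$, and to $O(\trel^{3/4}\sqrt n)$ on regular graphs. Their bounds are optimal as numbers of random walk steps. Kanade et al.\ \cite{Kanade} proved lower bounds when each neighbor is paid for separately, and asked about the model used here. Theorem~\ref{thm:mix} answers their question and that of \cite{CH} for undirected graphs. Theorem~\ref{thm:est} dispenses with $\tmix$ and $d$.

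\medskip
\noindent\textbf{Downloads needed to estimate the average degree.} A random walk gives the bound $\tO(\tmix d)$ \cite{BOP}. If uniform vertices are available, about $\sqrt{n/d}$ of them suffice \cite{GR,ERS}; see \cite{BCS} for stronger oracles. Our exponent $2/3$ reflects the cost of producing these vertices from a seed.

\medskip
\noindent\textbf{Origins of the techniques.} Lemma~\ref{lem:sparse} is a vertex-sampling counterpart of the sampling lemma of Karger, Klein and Tarjan \cite{KKT}, proved by a count in the style of Clarkson and Shor \cite{CS}. Related results concern connectivity under vertex sampling \cite{CGK} and random $k$-out subgraphs \cite{HKTZZ}. Keeping one edge from a vertex to each adjacent cluster is familiar from spanners \cite{BS}. Without contraction, our walk is the continuous-time sampler of \cite{MLKG}, a version of the maximum-degree walk. Our lower bounds use the pendant stars of \cite{CH} in a different host graph.

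\subsection{Statement of Problems and Results}

In Theorems~\ref{thm:sample} and~\ref{thm:est} the algorithm receives a number $\tau\ge\max\{1,t^*\}$. It does not know $n$, $d$, $\kappa$, or the weights in \eqref{eq:tstar}. Throughout, $0<\eps\le1/2$.

\begin{prob}\label{pr:sample}
Input: a seed and an integer $k\ge1$. Output: $k$ vertices whose joint law is within total variation distance $1/20$ of that of $k$ independent uniform vertices.
\end{prob}

\begin{prob}\label{pr:avg}
Input: a seed. A query to $v$ also reveals a value $F(v)\in[0,1]$. Output: $\frac1n\sum_vF(v)$ with additive error at most $\eps$.
\end{prob}

Our main theorem is the following. It rests on Algorithm~\ref{alg}.

\begin{theorem}\label{thm:sample}
Problem~\ref{pr:sample} can be solved, with total variation error at most $N^{-8}$, using $\tO(\sqrt{nk\tau})$ queries. A second algorithm uses $\tO(\kappa k\tau)$ queries. Consequently, Problem~\ref{pr:avg} can be solved with high probability using $\tO(\sqrt{n\tau}/\eps)$ queries, or using $\tO(\kappa\tau/\eps^2)$ queries.
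\end{theorem}

\begin{algorithm}[h]
\small
\begin{algorithmic}[1]
\REQUIRE Known vertices $u_1,\dots,u_k$, a duration $T\ge\ln N$, and a size parameter $M$
\STATE Set $p=\min\{1,\sqrt{kT/M}\}$. Put each vertex in a set $R$ independently with probability $p$, tossing its coin once the vertex is known.
\STATE From now on, whenever a known vertex of $R$ is unqueried, query it before doing anything else.
\FOR{$i=1,\dots,k$}
\STATE Query $u_i$. Run the hub walk on $G_R$ (Definition~\ref{def:hub}) for time $T$ from the node containing $u_i$, querying each vertex outside $R$ that it visits.
\STATE Let $v_i$ be a uniform vertex of the final node.
\ENDFOR
\RETURN $v_1,\dots,v_k$
\end{algorithmic}
\caption{\label{alg}The Hub Algorithm.}
\end{algorithm}

\begin{prob}\label{pr:order}
Input: a seed. Output: a number $\hat n$ with $|\hat n-n|\le\eps n$.
\end{prob}

\begin{prob}\label{pr:deg}
Input: a seed. Output: a number $\hat d$ with $|\hat d-d|\le\eps d$.
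\end{prob}

\begin{theorem}\label{thm:est}
With high probability, Problem~\ref{pr:order} can be solved using $\tO(\sqrt{n\tau}/\eps)$ queries, and Problem~\ref{pr:deg} using $\tO((n\tau/\eps^2)^{2/3})$ queries.
\end{theorem}

The matching lower bounds hold for arbitrary adaptive algorithms. For Problems~\ref{pr:avg}--\ref{pr:deg} they require only success probability $0.9$.

\begin{theorem}\label{thm:lower}
Let $n,\tau,\kappa\ge C$ and $\eps\le1/24$. On the class of graphs with at most $n$ vertices, $t^*\le\tau$ and degeneracy at most $\kappa$:
\begin{itemize}
\item[(a)] Problems~\ref{pr:avg} and~\ref{pr:order} require $\Omega(\min\{n,\ \sqrt{n\tau}/\eps,\ \kappa\tau/\eps^2\})$ queries;
\item[(b)] Problem~\ref{pr:sample} requires $\Omega(\min\{n,\ \sqrt{nk\tau},\ \kappa k\tau\})$ queries;
\item[(c)] if the degeneracy is unrestricted, Problem~\ref{pr:deg} requires $\Omega(\min\{n,\ (n\tau)^{2/3}\})$ queries, even for relative error $1/2$.
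\end{itemize}
\end{theorem}

The number of users of a network is often public, whereas its expansion is not. In that case the sampler can decide for itself when to stop. A related self-stopping result for the simple walk, given $m$, appears in \cite{BOP}.

\begin{theorem}\label{thm:self}
There is an algorithm that is given $n$ and $\eps$, but no bound on $t^*$, and on every connected graph outputs a vertex within total variation distance $\eps$ of uniform. It makes $\tO(\sqrt{nt^*}/\eps^2)$ queries.
\end{theorem}

The last theorem returns to the parameters of \cite{CH}. Its upper bound for Problem~\ref{pr:deg} is known \cite{BOP}. The proof is in Appendix~\ref{app}.

\begin{theorem}\label{thm:mix}
Fix $\eps$. Given $t\ge\max\{1,\tmix\}$, Problems~\ref{pr:order} and~\ref{pr:deg} can be solved with high probability using, respectively,
\[
\tO\left(\min\left\{n,\ td+t\sqrt{\frac n{t+d}}\right\}\right)\qquad\text{and}\qquad\tO(\min\{n,\ td\})
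\]
queries. For all $C\le d\le n/C$ and $t\ge C\log n$, both bounds are optimal up to logarithmic factors on the class of graphs with at most $n$ vertices, average degree in $[d/C,Cd]$ and $\tmix\le t$. This holds even for $\eps=1/2$ and success probability $0.9$.
\end{theorem}

\section{Proofs of the Main Theorems}

We first define the graph $G_R$ on which Algorithm~\ref{alg} walks. Lemma~\ref{lem:gap} shows that the walk relaxes in time $2t^*$ for every $R$. Lemmas~\ref{lem:sparse} and~\ref{lem:jumps} show that it makes few jumps when $R$ is random, and Lemma~\ref{lem:cost} deduces the cost of simulating it. Lemma~\ref{lem:search} deals with unknown parameters. We then introduce the graphs used in the lower bounds, and finally derive the theorems.

\begin{defin}\label{def:hub}
\textbf{The Hub Contraction.} Let $R\subseteq V$. A \emph{hub} is the vertex set of a connected component of $G[R]$. The \emph{nodes} of $G_R$ are the hubs and the vertices outside $R$, viewed as singletons. There are two kinds of edges:
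\begin{itemize}
\item one edge $vK$ whenever $v\notin R$ has a neighbor in the hub $K$;
\item each edge $uv\in E$ with $u,v\notin R$ such that no hub is adjacent to both $u$ and $v$.
\end{itemize}
The \emph{hub walk} runs in continuous time. From a node $x$ it jumps along each incident edge at rate $1/|x|$.
\end{defin}

The hub walk is reversible with respect to the distribution $|x|/n$. For $u,v\in V$, let $H_T(u,v)$ be the probability of obtaining $v$ by starting at the node of $u$, walking for time $T$, and picking a uniform vertex of the final node. The matrix $H_T$ is symmetric and stochastic, and $H_TH_{T'}=H_{T+T'}$.

\begin{lemma}\label{lem:gap}
For every $R$ and $T$, we have $\|H_T-\frac1n\mathbf1\mathbf1^{\top}\|\le e^{-T/(2t^*)}$ in operator norm.
\end{lemma}

\begin{proof}
Let $f$ be a function on the nodes, viewed also as a function on $V$. Take the weights of \eqref{eq:tstar}, and charge each term $w_{uv}(f(u)-f(v))^2$ to edges of $G_R$ as follows. An edge inside a hub contributes zero. An edge from $v\notin R$ into a hub $K$ is charged to $vK$. An edge that survives in $G_R$ is charged to itself. Any other edge $uv$ has both ends outside $R$ and adjacent to some hub $K$, and we use
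\[
w_{uv}(f(u)-f(v))^2\le2w_{uv}(f(u)-f(K))^2+2w_{uv}(f(v)-f(K))^2 .
\]
The edge $vK$ is charged only by edges of $G$ at $v$, whose weights sum to at most $1$. Hence every edge of $G_R$ receives a total coefficient of at most $2$, and
\[
\min_c\sum_x|x|(f(x)-c)^2\le2t^*\sum_{xx'\in E(G_R)}(f(x)-f(x'))^2 .
\]
After division by $n$, this is the Poincar\'e inequality for the hub walk with constant $2t^*$. So $H_T$ contracts by $e^{-T/(2t^*)}$ every mean-zero function that is constant on nodes. It sends to zero every function that has mean zero on each node.
\end{proof}

In particular, with $T_0=20\tau\ln N$,
\begin{equation}\label{eq:mixed}
|H_{T_0}(u,v)-1/n|\le N^{-10}\qquad\text{for all }R,\ u,\ v.
\end{equation}

Let $\alpha(R)$ be the least $\alpha$ such that $G_R$ has an orientation in which each node $x$ has out-degree at most $\alpha|x|$. Note that $\alpha(\emptyset)\le\kappa$. A set is \emph{$p$-random} if it contains each vertex independently with probability $p$.

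\begin{lemma}\label{lem:sparse}
If $R$ is $p$-random, then $\E\,\alpha(R)=O(p^{-1}\log n)$.
\end{lemma}

\begin{proof}
Fix a total order on $E$. Call an edge $e=uv$ \emph{light} for a set $Q$ if no $u$--$v$ path has all its edges earlier than $e$ and all its interior vertices in $Q$. This property depends only on $Q\setminus\{u,v\}$. Enlarging $Q$ can only shrink the set of light edges.

Each edge of $G_R$ is represented by an edge of $G$ that joins the same two nodes and is light for $R$. Indeed, if $uv$ survives in $G_R$, then no other $u$--$v$ path has its interior in $R$, because that interior would lie in a hub adjacent to both ends. For an edge $vK$, take the earliest edge $vu$ with $u\in K$. Any $v$--$u$ path with interior in $R$ begins with an edge from $v$ into $K$, so $vu$ is light. It therefore suffices to orient $G$ so that every vertex has few light out-edges.

Let $j=\lceil2\log_2n\rceil$ and $r=p/j$. Let $\lambda_e$ be the probability that $e$ is light for an $r$-random set $Q$. The light edges with both ends in $Q$ form a forest, since the last edge of a cycle in $G[Q]$ is not light. An edge $e$ belongs to this forest with probability $r^2\lambda_e$. For any fixed $U\subseteq V$, counting the forest edges inside $U$ gives
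\[
r^2\sum_{e\subseteq U}\lambda_e\le\E|U\cap Q|=r|U| .
\]
So every nonempty $U$ contains a vertex whose edges inside $U$ have total $\lambda$-weight at most $2/r$. Starting from $U=V$, repeatedly remove such a vertex and orient its remaining edges away from it. This orientation is deterministic. By Markov's inequality, a given vertex has more than $4/r$ out-edges that are light for $Q$ with probability at most $1/2$.

We can couple $R$ with independent $r$-random sets $Q_1,\dots,Q_j$ so that it contains all of them. An edge that is light for $R$ is then light for every $Q_i$. Thus a given vertex has more than $4/r$ out-edges that are light for $R$ with probability at most $2^{-j}\le n^{-2}$. Out-degrees in $G$ never exceed $n$, so a union bound gives $\E\,\alpha(R)\le4j/p+1$.
\end{proof}

Some nodes of $G_R$ may still have very large degree, and the walk does not start in equilibrium. The next lemma charges the resulting extra jumps to the growth of entropy.

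\begin{lemma}\label{lem:jumps}
From any node, the expected number of jumps of the hub walk in time $T$ is at most $4\alpha(R)T+2\ln n$.
\end{lemma}

\begin{proof}
Let $h_s(x)$ be the probability of being at $x$ at time $s$, divided by $|x|$. It is positive for $s>0$, because $G_R$ is connected. Below, sums over $xx'$ range over the edges of $G_R$. The expected jump rate at time $s$ is $\sum_{xx'}(h_s(x)+h_s(x'))$.

The quantity $\Phi(s)=-\sum_x|x|h_s(x)\ln h_s(x)$ is the entropy of a distribution on $V$, so it lies in $[0,\ln n]$. The forward equation $|x|\frac{d}{ds}h_s(x)=\sum_{x'\sim x}(h_s(x')-h_s(x))$ gives
\[
\Phi'(s)=\sum_{xx'}(h_s(x)-h_s(x'))(\ln h_s(x)-\ln h_s(x')).
\]
For $a\ge b>0$ we have $a+b\le4b+2(a-b)\ln(a/b)$: the first term suffices when $a\le3b$, and the second when $a>3b$. Also, bounding the minimum on each oriented edge by the value at its tail,
\[
\sum_{xx'}\min\{h_s(x),h_s(x')\}\le\sum_x\alpha(R)|x|h_s(x)=\alpha(R).
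\]
Hence the expected jump rate is at most $4\alpha(R)+2\Phi'(s)$. Integrate over $[0,T]$.
\end{proof}

\begin{lemma}\label{lem:cost}
Algorithm~\ref{alg} can be carried out exactly. The expected number of queries that it makes while at most $M$ vertices are known is $\tO(\sqrt{MkT})$.
\end{lemma}

\begin{proof}
By line 2, whenever the walk is about to move, every hub containing a known vertex has been queried in full. We therefore know each such hub and all its neighbors. If the walk is at a hub, this determines its jump rates. If it is at a queried vertex $v\notin R$, we know the coins of the neighbors of $v$, the hubs adjacent to $v$, and the neighbors of those hubs. These determine the edges of $G_R$ at $v$.

If $p=1$, the number of queries in question is at most $M\le\sqrt{MkT}$. Otherwise, list the vertices in the order in which they become known, breaking ties by name. The queries in question are to the first $M$ entries. Each entry receives a fresh coin, so at most $pM$ of them lie in $R$ in expectation. Every query outside $R$ is caused by the start of a walk or by a jump. Since $T\ge\ln N$, Lemmas~\ref{lem:sparse} and~\ref{lem:jumps} bound the expected number of these by $O(kTp^{-1}\log n)$. Both terms are $\tO(\sqrt{MkT})$.
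\end{proof}

Our estimators perform \emph{trials}, each with fresh randomness and a guess $y$ for the quantity sought. A trial may be \emph{interrupted}, in which case it returns nothing.

\begin{lemma}\label{lem:search}
Let $N^{-3}\le\mu\le y_0\le N^2$, where $y_0$ is known. Suppose that, whatever precedes it, a trial with guess $y\in[\mu/6,y_0]$ makes at most $q\ge1$ queries in expectation, and with probability $1-O(N^{-2})$ is either interrupted or returns $Y$ with
\begin{equation}\label{eq:trial}
|Y-\mu|\le\tfrac\eps4\max\{y,\mu\}.
\end{equation}
Suppose also that only $O(\log N)$ trials can ever be interrupted. Then $\mu$ can be estimated with relative error $\eps/4$, with high probability, using $\tO(q)$ queries.
\end{lemma}

\begin{proof}
Start with $y=y_0$, and repeat any interrupted trial. If a trial returns $Y\ge2y$, output $Y$; otherwise halve $y$. If $y$ falls below $N^{-4}$, download the whole graph.

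Suppose no trial violates \eqref{eq:trial}. If $y>\mu$ then $Y<2y$, and if $y\le\mu/3$ then $Y\ge2y$. So we stop after $O(\log N)$ trials with $\mu/6<y\le\mu$, and the output is accurate. The first violation, if any, occurs within these $O(\log N)$ trials, so a violation has probability $O(1/N)$. At most $n$ queries follow it, which adds $O(1)$ to the expectation.
\end{proof}

We turn to the graphs used in the lower bounds. For a graph $X$, let $\cE_X(f)=\sum_{uv\in E(X)}(f(u)-f(v))^2$, and let $\bar f_X$ be the mean of $f$ on its vertices. A \emph{cubic expander} is a $3$-regular graph with $\sum_v(f(v)-\bar f_X)^2=O(\cE_X(f))$ for all $f$. Such graphs exist, with a uniform constant, for every even order at least $4$.

\begin{defin}\label{def:gate}
\textbf{The Gated Graph.} Fix a large even $a$, integers $D,\ell\ge2$, and probabilities $\eta\le1/2$ and $\beta$. Take a fixed cubic expander on a set $A$ of $a$ vertices, one of which is the seed, and a set $B$ of $a$ further vertices. Independently for each $b\in B$:
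\begin{itemize}
\item draw $D$ independent uniform vertices of $A$, and make $b$ a \emph{gate} with probability $\eta$;
\item join $b$ to its first two draws if it is a gate, and to all its draws otherwise, ignoring repetitions;
\item if $b$ is a gate, then with probability $\beta$ attach $\ell$ new \emph{leaves} to it, named $(b,1),\dots,(b,\ell)$.
\end{itemize}
\end{defin}

Removing the leaves and then $B$ shows that the degeneracy is at most $\max\{3,D\}$. We let a query to $b\in B$ also reveal whether $b$ is a gate, which can only help the algorithm.

\begin{lemma}\label{lem:gatefast}
With probability at least $0.99$, the gated graph has $t^*\le C_0\ell$, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
We assign each $b\in B$ to one of its first two draws so that no vertex of $A$ is used more than six times. By Hall's theorem this is possible unless, for some $s\ge1$, there are $6s$ vertices of $B$ whose first two draws all lie in a set of size $s$. That event has probability at most
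\[
\sum_{1\le s\le a/6}\binom as\binom a{6s}\Big(\frac sa\Big)^{12s}\le\sum_{1\le s\le a/6}\Big(e\,(e/6)^6(s/a)^5\Big)^s<0.01 .
\]
Give weight $1/9$ to the expander edges and the assignment edges, $1/(2\ell)$ to the leaf edges, and $0$ to the rest. The weights at each vertex sum to at most $1$. Let $\cE_w=\sum_{uv}w_{uv}(f(u)-f(v))^2$ and $\Sigma_U=\sum_{v\in U}(f(v)-\bar f_A)^2$. Comparing each vertex of $B$ with its assigned vertex, and each leaf with its gate, we get
\[
\Sigma_A=O(\cE_w),\qquad\Sigma_B\le12\Sigma_A+18\cE_w,\qquad\Sigma_{\mathrm{leaves}}\le2\ell\,\Sigma_B+4\ell\,\cE_w .
\]
Hence $\Sigma_V=O(\ell\,\cE_w)$.
\end{proof}

\begin{lemma}\label{lem:hide}
An algorithm that makes at most $q\le a/(2D)$ queries to the gated graph queries at most $8q\eta/D$ gates in expectation.
\end{lemma}

\begin{proof}
Fix the algorithm's coins and its transcript so far, and let $Q$ be the set of queried vertices of $A$. The event that this transcript occurs is an intersection of separate conditions on the random choices of each $b\in B$. For a known, unqueried $b$, the only condition is that its set of neighbors in $Q$ is a specified nonempty set $I$.

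If $|I|>2$, then $b$ is not a gate. If $|I|\in\{1,2\}$, a gate satisfies the condition with probability at most $2a^{-|I|}$. A non-gate satisfies it if each element of $I$ is drawn once and all other draws avoid $Q$. This has probability at least $Da^{-|I|}(1-|Q|/a)^D\ge Da^{-|I|}/2$. By Bayes' rule, $b$ is a gate with conditional probability at most $\frac\eta{1-\eta}\cdot\frac4D\le8\eta/D$. Sum over the queries.
\end{proof}

We now derive the theorems. In the upper bounds we may assume $\eps\ge1/N$ and, in Problem~\ref{pr:sample}, $k\le N$. Otherwise the stated bounds allow us to download the whole graph.

\begin{proof}[Proof of Theorem~\ref{thm:est}, number of vertices]
Apply Lemma~\ref{lem:search} with $\mu=1/n$ and $y_0=1$. At the start of a trial, let $S$ be the set of known vertices and let $s=|S|$. Run Algorithm~\ref{alg} from the seed with
\[
k=\Big\lceil\frac{C\ln N}{\eps^2sy}\Big\rceil,\qquad T=T_0,\qquad M=2s .
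\]
Interrupt the trial as soon as more than $2s$ vertices are known. This can happen at most $\log_2n$ times in total. If the trial finishes, let $Y$ be the fraction of its outputs that lie in $S$, divided by $s$.

To bound the error, consider the run in which interruption is disabled. Given $R$, the variable $Y$ is an average of $k$ independent variables with values in $\{0,1/s\}$. By \eqref{eq:mixed}, their mean is within $N^{-10}\le\eps\mu/8$ of $\mu$. Since $\eps^2ksy\ge C\ln N$, the Chernoff bound gives \eqref{eq:trial} with probability $1-O(N^{-2})$. The actual trial either is interrupted or returns this same $Y$.

For $y\ge\mu/6$ we have $sk\le s+C\eps^{-2}y^{-1}\ln N=\tO(n/\eps^2)$. By Lemma~\ref{lem:cost}, a trial costs $\tO(\sqrt{sk\tau})=\tO(\sqrt{n\tau}/\eps)$ queries. Output the reciprocal of the estimate of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
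Compute $\hat n$ with relative error $1/2$. Then run Algorithm~\ref{alg} from the seed with $T=T_0$ and $M=2\hat n$, without interruption. For every value of $\hat n$ and $R$, the outputs are independent and satisfy \eqref{eq:mixed}. The total variation error is therefore at most $knN^{-10}\le N^{-8}$. With high probability $n\le M\le3n$, and then Lemma~\ref{lem:cost} bounds the cost by $\tO(\sqrt{nk\tau})$. The remaining event adds $O(1)$ to the expectation.

The second algorithm runs the same walks with $R=\emptyset$, and needs no estimate of $n$. By Lemma~\ref{lem:jumps} it makes $O(k\kappa T_0)$ queries. In both algorithms the output vertices have been queried. Averaging $F$ over $\lceil C\eps^{-2}\ln N\rceil$ of them solves Problem~\ref{pr:avg}, by Hoeffding's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}, average degree]
We use the estimator of \cite{ERS}. Order the vertices by degree, breaking ties by name, and let $\deg^+(v)$ be the number of later neighbors of $v$. Then $\deg^+(v)^2\le\deg^+(v)\deg(v)\le2m$. For a uniform vertex $v$ and a uniform neighbor $u$ of $v$, let $Z=2\deg(v)$ if $u$ is later than $v$, and $Z=0$ otherwise. We have
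\[
\E Z=d,\qquad\E Z^2=\frac4n\sum_v\deg(v)\deg^+(v)\le4d\sqrt{nd}.
\]

Compute $\hat n$ with relative error $1/2$, and apply Lemma~\ref{lem:search} with $\mu=d$ and $y_0=2\hat n$. The mean of $\lceil C\eps^{-2}\sqrt{\hat n/y}\,\rceil$ independent copies of $Z$ has variance $O(\eps^2d^{3/2}y^{1/2}/C)=O(\eps^2\max\{y,d\}^2/C)$. So the median of $O(\log N)$ such means satisfies \eqref{eq:trial} with probability $1-O(N^{-2})$. A trial thus needs $k=\tO(\eps^{-2}\sqrt{n/y})$ samples. We draw them in one of two ways.

If $yk\tau>\sqrt{\hat nk\tau}$, we use Theorem~\ref{thm:sample}, at cost $\tO(\sqrt{nk\tau})$. Otherwise we draw a single vertex by Theorem~\ref{thm:sample}, run the walk with $R=\emptyset$ from it, and record the positions at times $T_0,2T_0,\dots,kT_0$. In this case $k=O(n)$, because $y\ge d/6\ge1/6$. By \eqref{eq:mixed}, the recorded vertices are within total variation distance $O(N^{-8})$ of independent uniform ones. The initial law gives each vertex probability at most $2/n$, and this persists because $H_T$ is doubly stochastic. So the expected number of jumps is at most $2dkT_0=\tO(yk\tau)$.

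Evaluating the copies of $Z$ takes at most $\min\{2k,n\}$ more queries, which is within either bound. Apart from an additive $\tO(\sqrt{n\tau})$, a trial therefore costs $\tO$ of
\[
\min\{yk\tau,\sqrt{nk\tau}\}\le(yk\tau)^{1/3}(nk\tau)^{1/3}=\tO\big((n\tau/\eps^2)^{2/3}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $a$ be the largest even integer not exceeding $n/3$, and let $L$ be the number of leaves. Each random instance below lies in the required class, and has $L$ in the stated range, with probability at least $0.98$. Consider an algorithm with expected cost at most $q/100$ on the class, and stop it after $q$ queries. On such an instance, this restriction and the exceptional graphs together add at most $0.03$ to its error probability. It suffices to bound $q$ from below.

\smallskip
\emph{Part (a).} We may assume $\eps^2a\ge200$, since at equality the claimed bound is already $\Omega(n)$. Set
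\[
\ell=\Big\lfloor\min\Big\{\frac\tau{C_0},\frac{\eps^2a}{100}\Big\}\Big\rfloor,\qquad
D=\big\lfloor\min\{\kappa,\eps\sqrt{a/\ell}\}\big\rfloor,\qquad
\eta=\frac1\ell,\qquad\beta=\frac12\pm6\eps .
\]
Then $\E L=\beta a$ and $\operatorname{Var}L\le\ell a$, so $|L/a-\beta|\le\eps$ with probability at least $0.99$. On this event $L\le a$, and the values of $L/a$ under the two signs differ by at least $10\eps$. The order is $2a+L\le3a$, so an estimate with relative error $\eps$ determines the sign. If $F$ is the indicator of the leaves, its average is $L/(2a+L)$. The two values of this average differ by at least $\frac29\cdot10\eps>2\eps$, so a solution to Problem~\ref{pr:avg} also determines the sign.

Suppose $q\le a/(2D)$. Given any transcript, the next answer has the same law under both signs, except for whether a newly queried gate has leaves. That bit has Kullback--Leibler divergence $O(\eps^2)$. By the chain rule and Lemma~\ref{lem:hide}, the divergence between the two laws of the transcript is $O(\eps^2q/(\ell D))$. By Pinsker's inequality it must be $\Omega(1)$. Since $a/D\ge\ell D/\eps^2$, we conclude in every case that
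\[
q=\Omega(\ell D/\eps^2)=\Omega\big(\min\{\kappa\ell/\eps^2,\sqrt{a\ell}/\eps\}\big)=\Omega\big(\min\{n,\kappa\tau/\eps^2,\sqrt{n\tau}/\eps\}\big).
\]

\emph{Part (b).} Leaves can be recognized from their names. By Chebyshev's inequality, a solution to Problem~\ref{pr:sample} gives their fraction with additive error $3/\sqrt k$, with probability at least $1-\frac1{36}-\frac1{20}>0.9$. For $k\ge72^2$, the argument of part (a) now applies with $\eps=3/\sqrt k$.

For smaller $k$, use the instance of part (a) with $\eps=1/24$ and $\beta=3/4$. At least a quarter of its vertices are leaves. The sampler must output a leaf, and hence query a gate, with probability $\Omega(1)$. Lemma~\ref{lem:hide} gives $q=\Omega(\min\{a/D,\ell D\})=\Omega(\ell D)$, as required.

\smallskip
\emph{Part (c).} Set
\[
\ell=\Big\lfloor\min\Big\{\frac\tau{C_0},\frac{\sqrt a}{100}\Big\}\Big\rfloor,\qquad
D=\big\lfloor(\sqrt a/\ell)^{2/3}\big\rfloor,\qquad
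\eta=\frac{20}\ell\sqrt{\frac Da},\qquad\beta=1 .
\]
The expected number of gates is at least $2000$. So, with probability at least $0.99$, we have $10\sqrt{aD}\le L\le30\sqrt{aD}\le a$. The average degree is then at most $D+5/2\le2D$.

Form a second instance by making the leaves a clique. This does not increase $t^*$, and it raises the average degree to at least $L(L-1)/(3a)\ge30D$. The two instances give identical answers until a gate is queried. By Lemma~\ref{lem:hide},
\[
q=\Omega(\min\{a/D,\ D/\eta\})=\Omega(\min\{a/D,\ \ell\sqrt{aD}\})=\Omega((a\ell)^{2/3})=\Omega(\min\{n,(n\tau)^{2/3}\}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:self}]
Start with $T=\ln N$. At the start of a trial, let $S$ be the set of known vertices, $s=|S|$, and $k=\lceil C\eps^{-4}(n/s)\ln N\rceil$. Run Algorithm~\ref{alg} with $M=2s$ and duration $2T$ from $2k$ independent uniform vertices of $S$, but stop the last $k$ walks at time $T$. If more than $2s$ vertices become known, interrupt the trial and start a new one.

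Let $Y$ be the fraction of the first $k$ outputs that lie in $S$, divided by $s$. If $nY\le1+2\eps^2$, \emph{accept} and return a uniformly chosen one of the last $k$ outputs. Otherwise double $T$ and continue. The number of trials is capped at $C\ln N$; if the cap is reached, download the whole graph.

Condition on the past and on $R$, and consider the trial with interruption disabled. Each of the last $k$ outputs has law $h=H_T\mathbf1_S/s$. Put $\chi=n\|h-\frac1n\mathbf1\|_2^2$, so that $\|h-\frac1n\mathbf1\|_1\le\sqrt\chi$. Since $H_{2T}=H_T^2$,
\[
n\,\E Y=n\|h\|_2^2=1+\chi .
\]
Fix $W\subseteq V$. By the Chernoff and Hoeffding bounds, with probability $1-O(N^{-3})$ both of the following hold:
\begin{itemize}
\item $nY$ is within a factor $1\pm\eps^2/4$ of $1+\chi$;
\item the fraction of the last $k$ outputs that lie in $W$ is within $\eps/10$ of $h(W)$.
\end{itemize}
On this event, acceptance implies $\chi\le3\eps^2$, and $\chi\le\eps^2$ implies acceptance.

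By Lemma~\ref{lem:gap}, $\chi\le ne^{-T/t^*}\le\eps^2$ once $T\ge3t^*\ln N$. Also $t^*\ge1/2$, and $t^*\le N^{O(1)}$ by \eqref{eq:cheeger}. So, except with probability $O(N^{-3}\log N)$, the two estimates hold in every trial and we accept before the cap with $T\le6t^*\ln N$. The probability that the output lies in $W$ therefore differs from $|W|/n$ by at most
\[
\sqrt3\,\eps/2+\eps/10+O(N^{-3}\log N)\le\eps .
\]
As $W$ was arbitrary, this bounds the total variation distance. By Lemma~\ref{lem:cost}, each trial with $T\le6t^*\ln N$ costs $\tO(\sqrt{skT})=\tO(\sqrt{nt^*}/\eps^2)$ queries. The exceptional event adds $O(1)$ to the expectation.
\end{proof}

\section{Conclusion}

Vertex expansion is enough for sublinear crawling, however badly the random walk behaves. In terms of the relaxation time of the fastest chain, we have determined the cost of sampling, averaging, counting and estimating the average degree, up to logarithmic factors. We have also determined the cost of counting in terms of the mixing time and the average degree.

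\smallskip

Some gaps remain. When the vertex expansion $\psi$ is polynomially small, our bounds place the cost of sampling between $\Omega(\sqrt{n/\psi})$ and $\tO(\sqrt n/\psi)$, because of the slack in \eqref{eq:cheeger}. We have not determined the dependence on $\eps$ for the average degree, or in Theorem~\ref{thm:self}. Finally, we do not know whether a crawler with polylogarithmic memory can sample from every vertex expander with $o(n)$ queries.

\appendix
\section{Appendix}\label{app}

\subsection{Proof of the Upper Bounds in Theorem~\ref{thm:mix}}

Constants may depend on $\eps$, and each quantity below is estimated with relative error $\eps/10$. Let $\pi(v)=\deg(v)/2m$. From any vertex, $b=O(t\log N)$ lazy steps bring the walk within total variation distance $N^{-10}$ of $\pi$ \cite{LP}. We sample every $b$ steps. A trial uses $\tO(N^2)$ samples, so in the error analysis we may treat them as independent draws from $\pi$. We apply Lemma~\ref{lem:search} three times, always with $y_0=1$.

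\medskip
\noindent\textbf{Estimating $d$ with $\tO(td)$ queries.} Let $\mu=1/d=\E_\pi[1/\deg]$. A trial averages $1/\deg$ over $\lceil Cy^{-1}\ln N\rceil$ samples, and the Chernoff bound gives \eqref{eq:trial}. Call the resulting estimate of the average degree $\hat d$.

\medskip
\noindent\textbf{Estimating $m$ with $\tO(t+\sqrt{nt})$ queries.} Let $\mu=1/2m$. At the start of a trial, let $S$ be the set of queried vertices and $W\ge1$ their total degree. Run one walk $X_0,\dots,X_{kb}$ with $k=\lceil C\ln N/(Wy)\rceil$. Return the fraction of its $k$ samples that lie in $S$, divided by $W$. Since $\pi(S)/W=\mu$, the Chernoff bound gives \eqref{eq:trial}. Interrupt the trial when the total degree of the queried vertices exceeds $2W$. This happens $O(\log N)$ times in total.

Let $U$ be the set of vertices first queried after step $b$ of the trial, excluding one that causes an interruption. Their total degree is at most $W$. By the Cauchy--Schwarz inequality,
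\[
|U|^2\le\sum_{v\in U}\deg(v)\sum_{v\in U}\frac1{\deg(v)}\le W\sum_{i=b+1}^{kb}\frac1{\deg(X_i)},
\]
where the last sum is over the uninterrupted walk. Each of its terms has expectation at most $2/d$, and $Wk=\tO(m)$. So $\E|U|\le\sqrt{2Wkb/d}=\tO(\sqrt{nt})$.

\medskip
\noindent\textbf{Estimating $m$ with $\tO(t\sqrt{n/d})$ queries.} We count edges between samples, an idea used in \cite{KBM}. Call a vertex \emph{heavy} if its degree is at least $\hat d/10$. Heavy vertices have degree at least $d/20$, and the others have degree below $d/5$. So the fraction $\rho$ of edges with two heavy ends is at least $3/5$. We estimate $\rho$ from $O(\log N)$ uniform edges, each obtained from a sample and a uniform neighbor.

Let $z(u,v)=1/(\deg(u)\deg(v))$ if $u$ and $v$ are adjacent and heavy, and $z(u,v)=0$ otherwise. For independent samples $u,v$,
\[
\mu:=\E z=\frac\rho{2m},\qquad z\le\frac{400}{d^2},\qquad\E[z\mid u]\le\frac1{2m}\le2\mu .
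\]
Take two independent lists of $k$ samples, and average $z$ over the $k^2$ pairs. Separating identical pairs from pairs that share one sample, the variance is at most $400\mu/(dk)^2+4\mu^2/k$. With $k=\lceil C+C/(\hat d\sqrt y)\rceil$, this is $O(\max\{y,\mu\}^2/C)$. A median of $O(\log N)$ repetitions gives \eqref{eq:trial}. For $y\ge\mu/6$ we have $k=O(\sqrt{n/d})$.

\medskip
Use the first estimator of $m$ if $t\ge\hat d$, and the second otherwise. Output $2\hat m/\hat d$. The bound follows from $\min\{\sqrt{nt},t\sqrt{n/d}\}=\Theta(t\sqrt{n/(t+d)})$.\qed

\subsection{Proof of the Lower Bounds in Theorem~\ref{thm:mix}}

We may take $d$ to be an integer. Let $\theta=t/(C_1\log n)$, with $C_1$ a large constant and $C$ large enough that $\theta\ge24$. We construct graphs with
\begin{equation}\label{eq:rel}
\min_c\sum_v\deg(v)(f(v)-c)^2=O(\theta\,\cE_G(f))\qquad\text{for all }f.
\end{equation}
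They have $\trel=O(\theta)$, and hence $\tmix\le t$. As before, it suffices to consider algorithms stopped after $q$ queries.

For a multiple $g\ge4d$ of $2d$, take a cubic expander of order $g/d$. Replace each vertex by $d$ twins and each edge by a complete bipartite graph. The resulting graph $J=J(g)$ is $3d$-regular of order $g$. Its normalized adjacency matrix has the eigenvalues of the expander together with zeros, so
\begin{equation}\label{eq:J}
d\sum_{v\in J}(f(v)-\bar f_J)^2=O(\cE_J(f)).
\end{equation}

\medskip
\noindent\textbf{Both problems need $\Omega(\min\{n,\theta d\})$ queries.} Let $g$ be the largest multiple of $2d$ not exceeding $n/41$. The first instance is $J(g)$, with a fixed seed. For the second, choose a uniform set $P$ of $r=\lceil g/(\theta d)\rceil$ vertices of $J$. Add a cubic expander $X$ of order $40g$, and join each vertex of $P$ to $d$ vertices of $X$, using each vertex of $X$ at most once. This is possible since $rd\le2g$.

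The order grows by a factor $41$. The average degree drops from $3d$ to a value in $[3d/41,d/2]$. Summing over the $rd$ joining edges and using \eqref{eq:J},
\[
rd(\bar f_J-\bar f_X)^2\le3d\sum_{v\in P}(f(v)-\bar f_J)^2+3\cE_G(f)+3\sum_{v\in X}(f(v)-\bar f_X)^2=O(\cE_G(f)).
\]
Degrees are at most $4d$ in $J$ and at most $4$ in $X$. Taking $c=\bar f_J$, the left side of \eqref{eq:rel} is $O(1+g/(rd))\,\cE_G(f)=O(\theta\,\cE_G(f))$.

The instances give the same answers until a vertex of $P$ is queried, which has probability at most $qr/g$. Hence $q=\Omega(g/r)=\Omega(\min\{n,\theta d\})$.

\medskip
\noindent\textbf{The second term for the order.} Let $g$ be the smallest multiple of $2d$ that is at least $\theta+4d$, and let $r=\lceil g/\theta\rceil\le2g/\theta\le g/12$. Let $\nu$ be the largest even integer not exceeding $n/(8g)$. If $\nu$ is below a large constant, then $\theta\sqrt{n/(\theta+d)}=O(\theta)$ and the previous bound suffices.

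Otherwise, take $\nu$ or $4\nu$ copies of $J(g)$, with the seed at a fixed position in one of them. In each copy choose three disjoint uniformly random sets of $r$ vertices, called \emph{ports}. Match all the ports uniformly at random. For each matched pair add a \emph{connector}: a set of $d$ new vertices, each adjacent to all vertices of both ports. Give the copies and connectors distinct random identifiers in $\{1,\dots,n\}$, and name each vertex by its identifier and its position. Both instances have average degree $\Theta(d)$ and at most $n$ vertices. Their orders differ by a factor $4$.

The matching defines a cubic multigraph on the copies, drawn from the configuration model. Its spectral gap is at least an absolute constant with probability tending to $1$ as $\nu\to\infty$ \cite{Bor}. Suppose this holds. Let $f_i$ be the mean of $f$ on the copy $J_i$, and let $c$ be the mean of the $f_i$. For a port $P\subseteq J_i$ with connector $Z$,
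\[
r\sum_{z\in Z}(f(z)-f_i)^2\le2\sum_{v\in P,\,z\in Z}(f(z)-f(v))^2+2d\sum_{v\in P}(f(v)-f_i)^2 .
\]
By \eqref{eq:J}, the right sides sum over all ports to $O(\cE_G(f))$. Comparing the two ends of each connector gives $rd\sum_{ij}(f_i-f_j)^2=O(\cE_G(f))$, where the sum is over the edges of the multigraph. Its spectral gap then gives $rd\sum_i(f_i-c)^2=O(\cE_G(f))$. Each copy and each connector has total degree $O(gd)$. So the left side of \eqref{eq:rel} is at most
\[
O(\cE_G(f))+O(gd)\sum_i(f_i-c)^2=O(g/r)\,\cE_G(f)=O(\theta\,\cE_G(f)).
\]

An \emph{opening} is a query to a vertex of a port that has not yet been revealed. After an opening we reveal, for free, that port, its connector and its partner port. Consider a copy that has received fewer than $g/4$ queries. Its unrevealed ports are uniformly placed among at least $g-g/4-3r\ge g/2$ vertices. So a query there is an opening with probability at most $6r/g\le12/\theta$. At most $4q/g\le4q/\theta$ copies receive $g/4$ queries or more, and each has at most three openings. The expected number of openings is thus at most $24q/\theta$.

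For $i\le\nu$, the $i$th opening leads to a previously seen copy with probability $O(i/\nu)$ in either instance. Until this happens, the two transcripts can be coupled to agree. If $q\le\gamma\theta\sqrt\nu$, then with probability at least $0.99$ there are at most $2400\gamma\sqrt\nu$ openings. For small $\gamma$, the transcripts therefore differ with probability at most $0.01+O(\gamma^2)$, which is too little to distinguish the instances. Hence $q=\Omega(\theta\sqrt\nu)=\Omega(\theta\sqrt{n/(\theta+d)})$.

\medskip
Since $\theta=\Omega(t/\log n)$, the two bounds together prove the theorem.\qed

\end{document}
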